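\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Extreme Delaunay polytopes up to dimension six:\\ a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice Delaunay polytope is {\em extreme} if every affine bijection taking it to a Delaunay polytope is a similarity. Deza and Dutour proved by computer that the segment and the Schl\"afli polytope are the only ones in dimension at most $6$, and thereby determined the extreme rays of the hypermetric cone $HYP_7$. We give a short proof by hand. An extreme Delaunay polytope of dimension $n$ has $n(n+3)/2$ vertices among which each difference occurs at most $n$ times modulo $2$. This is impossible for $2\leq n\leq 5$, and for $n=6$ the same count leads to the Schl\"afli polytope.
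\end{abstract}

\section{Introduction}
The {\em hypermetric cone} $HYP_k$ consists of the vectors $d=(d_{ij})_{1\leq i<j\leq k}$ such that
\begin{equation*}
F_d(b):=-\sum_{i<j}b_ib_jd_{ij}\geq 0\quad\mbox{for all }b\in\Z^k\mbox{ with }\sum_i b_i=1 .
\end{equation*}
It contains the {\em cuts}: split $\{1,\dots,k\}$ into two non-empty parts, and put $d_{ij}=1$ across the parts and $d_{ij}=0$ within them. The extreme rays of $HYP_k$ come from extreme Delaunay polytopes of dimension less than $k$, the cuts coming from the segment. The general reference is \cite{DL}.

There is no extreme Delaunay polytope in dimensions $2$ to $5$ (see \cite{Er} and \cite{DGL}). In dimension $6$ the Schl\"afli polytope is extreme, and its affine bases were sorted into $26$ orbits in \cite{DGL}. Deza and Dutour \cite{DD} proved that there is no other example in this dimension. They started from the $3773$ facets of $HYP_7$ found by Baranovskii \cite{Ba} and from the $38780$ facets of the cone of cuts on seven points, a list proved complete by Grishukhin \cite{Gr}, and treated $26$ subcones by linear programming. The later classification in dimension $7$ \cite{Du} is also a computer enumeration. We know of no earlier proof by hand in dimension $6$.

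The proof below needs no list of facets, no classification of Delaunay simplices or of lower-dimensional Delaunay polytopes, and no computer. Section \ref{basic} contains standard material. In section \ref{pairs} we prove the inequality on which everything rests (Proposition \ref{key}); it disposes of dimensions $2$ to $5$ at once. Section \ref{six} settles dimension $6$ and completes the classification (Theorem \ref{main}). In section \ref{rays} we deduce the description of the $37170$ extreme rays of $HYP_7$.

Reducing vertices modulo $2$ is a classical device, going back to Voronoi \cite{Vo}. Baranovskii and Grishukhin \cite{BG} used the minimal vectors of the classes modulo $2$ to study the rigidity of a lattice. The language of quadratic functions is that of Erdahl \cite{Er}, and the lower bound $n(n+3)/2$ on the number of vertices is well known (see chapter 15 of \cite{DL}). The step that we believe to be new is to reduce modulo $2$ the group generated by the evaluations of quadratic functions at the vertices.

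\section{Delaunay polytopes and quadratic functions}\label{basic}
Let $L\subset\R^n$ be a lattice of rank $n\geq 1$. We put the center of the empty sphere at the origin, so that the lattice points form a translate $\Lt$ of $L$. Thus a {\em Delaunay polytope} is given by a function
\[
f(x)=\|x\|^2-\rho^2
\]
which is non-negative on $\Lt$ and whose set $V$ of zeros in $\Lt$ affinely spans $\R^n$. The polytope is $P=\operatorname{conv}V$. It is {\em extreme} if every affine bijection taking $P$ to a Delaunay polytope of some lattice is a similarity. Let $Q$ be the space of real polynomials of degree at most $2$ on $\R^n$; its dimension is $\binom{n+2}{2}$.

\begin{lemma}\label{perfect}
(i) If $g\in Q$ vanishes on $V$, then $|g|\leq Cf$ on $\Lt$ for some $C>0$.

(ii) $P$ is extreme if and only if the only elements of $Q$ vanishing on $V$ are the multiples of $f$.
\end{lemma}
\begin{proof}
(i) The quotient $g/f$ is bounded outside a large ball, and this ball contains finitely many points of $\Lt$.

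(ii) Let $P$ be extreme and let $g$ vanish on $V$. For small $t>0$ the function $f+tg$ has a positive definite quadratic part, so it equals $\|\Phi(x)\|^2-\rho'^2$ for an affine bijection $\Phi$. By (i) it is positive on $\Lt\setminus V$ when $t$ is small. Hence $\Phi(P)$ is a Delaunay polytope and $\Phi$ is a similarity. So $g-\alpha f$ is affine for some $\alpha\in\R$; as it vanishes on $V$, it is zero.

Conversely, let $\Phi(P)$ be a Delaunay polytope, which we may take to be centered at the origin. Then some function $\|\Phi(x)\|^2-\rho'^2$ vanishes on $V$. If it is a multiple of $f$, then $\Phi$ is a similarity.
\end{proof}

The {\em norm} of $x$ means $\|x\|^2$, and a {\em root} is a lattice vector of norm $2$. We use two textbook facts (see chapter 4 of \cite{CS}).
\begin{enumerate}
\item[(E1)] An integral Euclidean lattice generated by roots is an orthogonal sum of lattices of types $A$, $D$, $E$. In rank $6$, the lattice $E_6$ has $72$ roots and all the others have at most $60$.
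\item[(E2)] The lattice $E_6$ has determinant $3$. Its two non-zero cosets in the dual lattice $E_6^*$ are opposite. Each has minimal norm $4/3$, attained by $27$ vectors.
\end{enumerate}
Let $\Sch$ be one of these two sets of $27$ vectors. Its convex hull is the {\em Schl\"afli polytope}, a six-dimensional Delaunay polytope of $E_6$.

This polytope is extreme, by the usual argument for two-distance sets \cite{DGS}. The difference of two distinct points of $\Sch$ has even norm, at most $16/3$, so their inner product is $1/3$ or $-2/3$. For $u\in\Sch$, the polynomial $(\langle x,u\rangle-\frac13)(\langle x,u\rangle+\frac23)$ therefore vanishes at all points of $\Sch$ except $u$. So $\Sch$ imposes $27$ independent conditions on the $28$-dimensional space $Q$, and Lemma \ref{perfect} applies. The segment is obviously extreme.

\section{Counting pairs of vertices modulo two}\label{pairs}
A {\em pair} is a set $\{u,v\}$ of two distinct vertices of $P$. Its {\em class} is the image of $u-v$ in $L/2L$. The class is never zero, since otherwise the midpoint would be a point of $\Lt$ inside the sphere. So the vertices are distinct modulo $2L$, and different pairs of the same class are disjoint.

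Write the pairs of class $c$ in the form $\{m+h,m-h\}$. Let $M_c$ be the set of their midpoints $m$, and let $H_c=-H_c$ be the set of their half-differences $\pm h$.

\begin{lemma}\label{product}
For all $m\in M_c$ and $h\in H_c$, the points $m\pm h$ form a pair of class $c$, and $\langle m,h\rangle=0$.
\end{lemma}
\begin{proof}
Take pairs $\{m\pm h'\}$ and $\{m'\pm h\}$ of class $c$. Then $h\pm h'\in L$, so the points $m\pm h$ and $m'\pm h'$ lie in $\Lt$. By the parallelogram law, the sum of the values of $f$ at these four points equals the sum of its values at $m\pm h'$ and $m'\pm h$, which is zero. Hence all four values are zero. Finally, $4\langle m,h\rangle=f(m+h)-f(m-h)=0$.
\end{proof}

For $v\in V$ let $[v]\in Q^*$ be the evaluation $g\mapsto g(v)$, and let $\Lambda$ be the additive group generated by all the $[v]$. In coordinates in which $\Lt=\Z^n$, each $[v]$ takes integer values on the monomials. So $\Lambda$ is discrete, and each of its subgroups is free, of rank equal to the dimension of its real span. Let $\eps(v)$ be the image of $[v]$ in the $\F_2$-vector space $\Lambda/2\Lambda$. By the dimension of a subset of $\R^n$ we mean that of its affine hull.

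\begin{proposition}\label{key}
Let $c$ be the class of a pair. The elements $\eps(u)+\eps(v)$, where $\{u,v\}$ runs over all pairs of class $c$, span a space of dimension at most $\dim M_c+\dim H_c\leq n$.
\end{proposition}
\begin{proof}
By Lemma \ref{product}, $M_c$ is orthogonal to $H_c$, which gives the second inequality. By the same lemma, for $m\in M_c$ and $h\in H_c$ the functionals
\[
\sigma(m,h)=[m+h]+[m-h],\qquad \tau(m,h)=[m+h]-[m-h]
\]
belong to $\Lambda$. They are congruent modulo $2\Lambda$. On a polynomial $g$ with quadratic part $q$ they take the values
\[
\sigma(m,h)(g)=2g(m)+2q(h),\qquad \tau(m,h)(g)=2\langle\nabla g(m),h\rangle .
\]
Fix $m_0\in M_c$ and $h_0\in H_c$. The first formula gives
\begin{equation}\label{additive}
\sigma(m,h)=\sigma(m,h_0)+\sigma(m_0,h)-\sigma(m_0,h_0).
\end{equation}
So, modulo $2\Lambda$, every $\sigma(m,h)$ lies in the subgroup $\Gamma\subset\Lambda$ generated by
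\[
\tau(m,h_0)-\tau(m_0,h_0)\quad(m\in M_c)\qquad\mbox{and}\qquad\tau(m_0,h)\quad(h\in H_c).
\]
By the second formula, these generators depend linearly on $m-m_0$ and on $h$, respectively. Hence $\Gamma$ is free of rank at most $\dim M_c+\dim H_c$, and this bounds the dimension of its image in $\Lambda/2\Lambda$.
\end{proof}

Now let $P$ be extreme. By Lemma \ref{perfect}, the rank of $\Lambda$ is $N=\binom{n+2}{2}-1$. Choose a set $W$ of $N$ vertices such that the $\eps(w)$, $w\in W$, form a basis of $\Lambda/2\Lambda$. The $[w]$ then generate a subgroup of finite index in $\Lambda$, so
\begin{equation}\label{W-determines}
\mbox{every $g\in Q$ vanishing on $W$ is a multiple of $f$.}
\end{equation}
Let $r(c)$ be the number of pairs of class $c$ contained in $W$. These pairs are disjoint, so their elements $\eps(u)+\eps(v)$ are independent. Proposition \ref{key} gives $r(c)\leq n$, and summing over the non-zero classes we obtain
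\begin{equation}\label{count}
\binom{N}{2}\leq n(2^n-1).
\end{equation}
The two sides of (\ref{count}) are as follows.
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$n$&1&2&3&4&5&6\\
\hline
$N$&2&5&9&14&20&27\\
$N(N-1)/2$&1&10&36&91&190&351\\
$n(2^n-1)$&1&6&21&60&155&378\\
\hline
\end{tabular}
\end{center}

\begin{corollary}\label{low}
No Delaunay polytope of dimension $2$, $3$, $4$ or $5$ is extreme.
\end{corollary}

\section{Recognizing the Schl\"afli polytope}\label{six}
In this section $P$ is extreme and $n=6$. There are $63$ non-zero classes, and $|W|=27$. The argument has four steps.

\paragraph{Step 1. No class has both $|M_c|\geq 2$ and $|H_c|\geq 4$.}
Suppose that $m\neq m_0$ lie in $M_c$ and that $h\neq\pm h_0$ lie in $H_c$. By Lemma \ref{product},
\[
X=\{m,m_0\}+\{\pm h,\pm h_0\}
\]
consists of eight distinct vertices. They form a parallelepiped with edges $m_0-m$, $h_0-h$, $-h_0-h$ in $L$. Modulo $2L$, therefore, $X$ fills a coset of a three-dimensional subspace $T\subset L/2L$.

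By (\ref{additive}) we have $\sum_{x\in X}\eps(x)=0$. This is the only non-trivial relation between these eight elements. Indeed, any two points of $\F_2^3$ form an affine line. So for distinct $x,y\in X$ there are integer-valued affine functions $\alpha,\beta$ on $\Lt$ such that $\alpha\beta$ is odd at $x,y$ and even on the rest of $X$. Evaluating on $\alpha\beta$ shows that a relation involves $x$ if and only if it involves $y$.

Extend seven of these elements to a basis of $\Lambda/2\Lambda$ by using further vertices, and then put back the eighth. We get a set $U\supset X$ of $28$ vertices whose only non-trivial relation is the sum over $X$. The elements $\eps(u)+\eps(v)$ coming from the pairs of a given class in $U$ are independent, unless $X$ is a union of such pairs. In that case the class lies in $T$ and there is just one relation. By Proposition \ref{key}, $U$ has at most $6$ pairs of each class outside $T$, and at most $7$ pairs of each non-zero class in $T$.

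These bounds add up to $6\cdot 63+7$, while $U$ has $\binom{28}{2}=6\cdot 63$ pairs. List each non-zero class as many times as it falls short of its bound; this gives a list $c_1,\dots,c_7$.

Not all the $c_i$ lie in $T$. Otherwise $U$ would have exactly $42$ pairs with class in $T$. But the $20$ points of $U\setminus X$ are distributed over the seven other cosets of $T$, say $s_1,\dots,s_7$ in each, so the number of such pairs is
\[
\binom82+\sum_{i=1}^7\binom{s_i}{2}\geq 28+\sum_{i=1}^7(2s_i-3)=47 .
\]

For a linear form $\lambda$ on $L/2L$, let $\omega(\lambda)$ be the number of indices $i$ with $\lambda(c_i)=1$. A non-zero $\lambda$ splits $U$ into two parts, of sizes $14\pm j$ say. Counting by classes the pairs which meet both parts, we get
\[
196-j^2=6\cdot 32+|\{c\in T:\lambda(c)=1\}|-\omega(\lambda).
\]
So $\omega(\lambda)=j^2$ if $\lambda|_T\neq 0$, and $\omega(\lambda)=j^2-4$ otherwise. Since $0\leq\omega\leq 7$ and $\omega(0)=0$, we have for all $\lambda$
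\begin{equation}\label{weights}
\omega(\lambda)\in\{0,1,4\}\ \mbox{ if }\lambda|_T\neq 0,\qquad \omega(\lambda)\in\{0,5\}\ \mbox{ if }\lambda|_T=0 .
\end{equation}
Choose a form $\mu$ which vanishes on $T$ but not on all the $c_i$. Then $\omega(\mu)=5$, so $\mu(c_i)=0$ for exactly two indices $i$. Choose $\lambda$ with $\lambda(c_i)=1$ for at least one of these two. Then $\omega(\lambda)+\omega(\lambda+\mu)$ equals $7$ or $9$. As $\lambda$ and $\lambda+\mu$ agree on $T$, this contradicts (\ref{weights}).

\paragraph{Step 2. Counting parallelograms.}
Call a non-zero class {\em central} if $|H_c|\geq 4$, and {\em parallel} otherwise. The pairs of a central class have a common midpoint by Step 1, and those of a parallel class are translates of each other. So two pairs of a central class are the diagonals of a parallelogram, and two pairs of a parallel class are opposite sides of one. Conversely, in a parallelogram with vertices in $V$, the two diagonals have the same class, which is central; two opposite sides have the same class and different midpoints, so their class is parallel. The number $R$ of parallelograms with vertices in $W$ therefore satisfies
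\begin{equation}\label{parallelograms}
R=\sum_{c\ \mathrm{central}}\binom{r(c)}{2},\qquad 2R=\sum_{c\ \mathrm{parallel}}\binom{r(c)}{2}.
\end{equation}

A central class has $r(c)\leq 5$. For suppose that $r(c)=6$. Then $\dim H_c=6$ by Proposition \ref{key}, so $M_c=\{0\}$ by orthogonality. Thus $\Lt$ contains two opposite points, whence $\Lt=-\Lt$ and $V=-V$. The map $x\mapsto-x$ preserves the class of each pair, so the unique midpoint of every central class is $0$. All pairs $\{v,-v\}$ have the same class, so $c$ is the only central class, and $R=15$. But (\ref{parallelograms}) gives $3R\geq\sum_{c\neq 0}(r(c)-1)=351-63$, a contradiction.

Since $351=5\cdot 63+36$ and $r(c)\leq 6$, at least $36$ classes have $r(c)=6$. They are parallel, so at most $27$ classes are central. Now (\ref{parallelograms}) gives
\[
540=36\binom62\leq 2R\leq 2\cdot 27\binom52=540 .
\]
Equality holds throughout. Hence {\em there are $36$ parallel classes, each with $r(c)=6$, and $27$ central classes, each with $r(c)=5$.}

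\paragraph{Step 3. The inner products.}
Call a pair in $W$ a {\em diagonal} if its class is central, and a {\em side} otherwise. By Step 2, a diagonal lies in $4$ parallelograms of $W$ and a side lies in $5$. Suppose that $u\in W$ lies on $p$ diagonals. Each parallelogram at $u$ has one diagonal and two sides through $u$, so $5(26-p)=2\cdot 4p$ and $p=10$.

Let $A$ be the adjacency matrix of the $10$-regular graph formed by the diagonals. Let $\varphi$ be an affine function whose sum over $W$ is zero. Adding the relations $\varphi(u)+\varphi(u')=\varphi(a)+\varphi(b)$ over the $40$ parallelograms $u,a,u',b$ at $u$, we get
\[
40\varphi(u)+4(A\varphi)(u)=5\sum_{\{u,a\}\ \mathrm{side}}\varphi(a)=-5\varphi(u)-5(A\varphi)(u),
\]
that is, $A\varphi=-5\varphi$. By (\ref{W-determines}) no non-zero affine function vanishes on $W$, so these functions $\varphi$ form a six-dimensional subspace $E\subset\R^W$.

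We now know seven eigenvalues of $A$, namely $10$ once and $-5$ six times. Since $\operatorname{tr}A=0$ and $\operatorname{tr}A^2=270$, the other twenty eigenvalues $\theta$ satisfy $\sum\theta=\sum\theta^2=20$. Hence $\sum(\theta-1)^2=0$, and they all equal $1$. It follows that, with $J$ the all-one matrix,
\[
G=I-A+\tfrac13J
\]
is $6$ times the orthogonal projection of $\R^W$ onto $E$.

Take an orthogonal basis $\varphi_1,\dots,\varphi_6$ of $E$ whose members have norm $6$. The affine bijection $\Phi=(\varphi_1,\dots,\varphi_6)$ of $\R^6$ sends $W$ to a system of vectors with Gram matrix $G$. In particular $\|\Phi(x)\|^2-\frac43$ vanishes on $W$, so it is a multiple of $f$ by (\ref{W-determines}). Thus $\Phi$ is a similarity fixing the origin. After rescaling $P$, {\em the vectors of $W$ have norm $4/3$, and their inner products are $1/3$ on sides and $-2/3$ on diagonals.}

\paragraph{Step 4. The lattice.}
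Let $L'$ be the lattice, of rank $6$, generated by the differences of points of $W$. All inner products in $W$ are congruent modulo $1$, so $L'$ is integral and $W$ lies in its dual. The difference along a side is a root, and the difference along a diagonal is a sum of two such roots. The $36$ parallel classes provide $72$ distinct roots. By (E1), $L'\cong E_6$. The $27$ vectors of $W$ have norm $4/3$ and lie in a single coset of $L'$ in its dual. By (E2) we may identify $W$ with $\Sch$.

Finally, suppose that $v\in V\setminus W$, and take $u\in W$. By Step 2 some pair in $W$ has the class of $\{u,v\}$, and these two pairs form a parallelogram. So $v\in u+L'$. As $v$ has norm $4/3$, it lies in $\Sch=W$, a contradiction. Hence $V=\Sch$.

\medskip
Together with Corollary \ref{low}, this proves:
\begin{theorem}\label{main}
Up to similarity, there are exactly two extreme Delaunay polytopes of dimension $1\leq n\leq 6$: the segment and the Schl\"afli polytope.
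\end{theorem}

\section{The extreme rays of $HYP_7$}\label{rays}
We use Assouad's representation theorem (\cite{As}; see chapter 14 of \cite{DL}): for every non-zero $d\in HYP_k$ there are a Delaunay polytope $P$ and vertices $v_1,\dots,v_k$ of $P$, not necessarily distinct, such that $d_{ij}=\|v_i-v_j\|^2$ and $\Lt$ is the set of integral affine combinations of the $v_i$. In particular $\dim P\leq k-1$. On the hyperplane $\sum b_i=1$, any family of vertices of a Delaunay polytope satisfies
\begin{equation}\label{pullback}
F_d(b)=f\Bigl(\sum_i b_iv_i\Bigr),
\end{equation}
so, conversely, every such family gives a point of $HYP_k$. Homogenizing shows that the quadratic functions on this hyperplane which vanish at the $k$ unit vectors are exactly the $F_e$, each for a unique vector $e=(e_{ij})$.

An {\em affine basis} of $\Sch$ is a set of seven points of $\Sch$ whose differences generate $E_6$.

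\begin{proposition}\label{ray-list}
The extreme rays of $HYP_7$ are exactly the rays spanned by the cuts and by the vectors $(\|v_i-v_j\|^2)$, where $(v_1,\dots,v_7)$ is an ordered affine basis of $\Sch$.
\end{proposition}
\begin{proof}
Let $d$ span an extreme ray, and represent it as above. If $g\in Q$ vanishes on $V$, then $g(\sum b_iv_i)=F_e(b)$ for some $e$. By Lemma \ref{perfect}(i) and (\ref{pullback}), both vectors $Cd\pm e$ lie in $HYP_7$. So $e$ is a multiple of $d$, and $g$ is a multiple of $f$. Hence $P$ is extreme. By Theorem \ref{main}, either $P$ is a segment and $d$ is proportional to a cut, or $P$ is the Schl\"afli polytope and the $v_i$ form an affine basis.

Conversely, let $d=e+e'$ with $e,e'\in HYP_7$. Suppose that $d$ comes from an affine basis, and use $b$ as barycentric coordinates on $\R^6$. Then $0\leq F_e\leq f$ on $\Lt$, so $F_e$ vanishes on $\Sch$ and is a multiple of $f$. Suppose instead that $d$ is a cut. The elements of $HYP_7$ satisfy the triangle inequalities, and so are non-negative. Hence $e$ vanishes within the two parts and is constant across them. In both cases $e$ is a multiple of $d$.
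\end{proof}

It remains to count these rays. This concerns only the explicit set $\Sch$, and we use the following classical facts about it (see \cite{BS} and \cite{Co}).
\begin{enumerate}
\item[(E3)] The isometry group of $\Sch$ has order $51840$. The proper sublattices of rank $6$ of $E_6$ generated by roots are $36$ copies of $A_5\oplus A_1$, of index $2$, and copies of $A_2\oplus A_2\oplus A_2$. The cosets of a sublattice of the first kind split $\Sch$ into a prism over a $5$-simplex, whose edges are roots generating that sublattice, and $15$ points in a hyperplane. The cosets of a sublattice of the second kind split $\Sch$ into three four-dimensional sets.
\end{enumerate}

Step 3 applies to $W=\Sch$. It gives $\sum_{v\in\Sch}v=0$, $\sum_{v\in\Sch}vv^{T}=6I$ and $G^2=6G$. The last equation reads $A^2=5I-4A+5J$. So, in the graph of diagonals, the ends of a diagonal have one common neighbor and the ends of a side have five.

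For a $7$-subset $B\subset\Sch$, let $\iota(B)$ be the index in $E_6$ of the lattice generated by its differences, or $0$ if $B$ is affinely dependent. The matrix $Y$ with columns $(1,v)$, $v\in B$, satisfies $(\det Y)^2=3\iota(B)^2$. The Cauchy--Binet formula therefore gives
\[
\sum_B\iota(B)^2=\tfrac13\cdot 27\cdot 6^6=419904 .
\]
Also $Y^{T}\operatorname{diag}(-\frac13,1,\dots,1)\,Y=I-A_B$, where $A_B$ is the restriction of $A$ to $B$. Hence $\iota(B)^2=\det(A_B-I)$.

We list the sets with $\iota(B)\geq 2$. If the sides form a connected graph on $B$, then its lattice is generated by roots. By (E3), $B$ lies in one of the $36$ prisms. It consists of one of the six vertical edges and one end of each of the other five. Every such choice is connected and generates $A_5\oplus A_1$, so we get $36\cdot 6\cdot 2^5=6912$ sets, with $\iota=2$.

Otherwise $B$ splits into non-empty parts $B_1$ and $B_2$, with $|B_1|\leq 3$, such that all pairs between them are diagonals.
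\begin{enumerate}
\item If $B_1=\{u\}$, the ten neighbors of $u$ form five disjoint diagonals, all with midpoint $-u/2$. By affine independence, $B_2$ consists of one of them and one end of each of the others. This gives $27\cdot 5\cdot 2^4=2160$ sets, with $\det(A_B-I)=4$.
\item If $|B_1|=2$, then $B_1$ is one of the $216$ sides and $B_2$ is the set of its five common neighbors. The graph of diagonals on $B$ is $K_{2,5}$, and $\det(A_B-I)=9$.
\item If $|B_1|=3$, the sums of the vectors in $B_1$ and in $B_2$ have norms at most $6$ and $28/3$, and inner product $-8$. This contradicts the Cauchy--Schwarz inequality.
\end{enumerate}
The number of affine bases is thus
\[
419904-4\,(6912+2160)-9\cdot 216=381672 .
\]

Two ordered affine bases give the same ray exactly when they are related by a similarity. Such a similarity preserves the affine lattice they generate and their circumscribed sphere, so it is an isometry of $\Sch$. The isometries act freely on ordered bases, so there are $7!\cdot 381672/51840=37107$ rays of this kind. There are also $63$ cuts, forming three orbits under the permutations of $\{1,\dots,7\}$.

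The orbits of the non-cut rays correspond to the isometry classes of affine bases of $\Sch$. There are $26$ such classes, by \cite{DGL} (see also chapter 16 of \cite{DL}). We conclude:

\begin{corollary}
The cone $HYP_7$ has $63+37107=37170$ extreme rays. The cuts form three orbits, and the rays given by affine bases of the Schl\"afli polytope form $26$ orbits.
\end{corollary}

\section{Final remarks}
The only outside facts used for Theorem \ref{main} are (E1) and (E2). Proposition \ref{ray-list} adds Assouad's theorem, and the number $37170$ adds (E3). The number $26$ is quoted from \cite{DGL}, as it is in \cite{DD}; it plays no part in the proof that the list of rays is complete.

The first half of the proof of Proposition \ref{ray-list} works for any number of points. With Corollary \ref{low} in place of Theorem \ref{main}, it gives the known result that $HYP_k$ is generated by cuts for $k\leq 6$.

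Proposition \ref{key} holds for every Delaunay polytope, in every dimension. For $n=7$, however, inequality (\ref{count}) reads $595\leq 889$. A proof by hand of the seven-dimensional classification of \cite{Du} would therefore need a further idea.

\end{document}
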